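\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[pro]{Definition}

\newcommand{\bdy}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathcal E}

\title{Exponential bounds for the twisting of locally helical surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bachman, Derby-Talbot and Sedgwick bounded the net twisting of a locally helical surface in a set of tetrahedra by an unspecified function of the triangulation and of the total absolute twisting $n$ in the other tetrahedra. We show that, for triangulations with $N$ tetrahedra, the best such bound is $(n+1)\,2^{\Theta(N)}$. The upper bound is explicit. It extends to manifolds with boundary and to surfaces with arbitrary pieces, provided that $k$ parallel helicoids are counted $k^2$ times. Without this weighting, parallel helicoids can make the net twisting unbounded, even for connected surfaces.
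\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Normal surface theory builds incompressible surfaces out of triangles and quadrilaterals. Bachman's {\it topologically minimal} surfaces \cite{TopIndex} form a larger class and require more pieces. He showed in \cite{Disks} that a topologically minimal disk in a tetrahedron is either a triangle or a {\it helicoid}, that is, a disk whose boundary is a normal loop meeting two opposite edges once each. These two edges are an {\it axis} of the helicoid. A surface assembled from triangles and helicoids is called {\it locally helical}.

The boundary of a helicoid has length $4(|t|+1)$, where the integer $t$ is its {\it twisting} and the sign of $t$ records its handedness. Quadrilaterals have $t=0$, and we call all other helicoids {\it twisted}. Let $\Delta$ be a set of tetrahedra. Summing $t$ over the helicoids of a surface $H$ that lie in $\Delta$ gives the {\it net twisting} $t(H\cap\Delta)$, and summing $|t|$ gives the {\it total absolute twisting}.\footnote{An octagon has two axes, and its twisting is $1$ or $-1$ according to which is chosen. Our estimates hold for all choices.} We say that $H$ is {\it simple in $\Delta$} if no tetrahedron of $\Delta$ contains more than one twisted helicoid. Our starting point is the following theorem of Bachman, Derby-Talbot and Sedgwick.\footnote{References to \cite{BDS} are to the arXiv version.}

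\begin{thm}[{\cite[Theorem 1.3]{BDS}}]
\label{t:BDS}
Fix a closed, oriented, triangulated 3-manifold $M$ and a number $n$. There is a constant that bounds $|t(H\cap\Delta)|$ whenever $H$ is locally helical, is simple in $\Delta$, and has total absolute twisting at most $n$ outside $\Delta$.
\end{thm}

Simplicity is not among the stated hypotheses in \cite{BDS}, but the proof there treats $H\cap\sigma$ as one helicoid for each $\sigma\in\Delta$. Theorem \ref{t:counter} below shows that it cannot be omitted. That proof divides the surfaces into finitely many classes, each with constant net twisting, and gives no estimate of the constant. We know of no estimate in later work. Our main result is an explicit bound, which is linear in $n$ and sees only the number of tetrahedra of $M$.

\begin{thm}
\label{t:main}
Let $M$ be a closed, oriented 3-manifold triangulated with $N$ tetrahedra. Let $H$ be a locally helical surface that is simple in $\Delta$, has $h$ twisted helicoids in $\Delta$, and has total absolute twisting at most $n$ outside $\Delta$. Then
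\[|t(H\cap\Delta)|\le h^2\,2^N+2hn\,2^{N/2}.\]
\end{thm}

Both terms are needed, and both must be exponential in $N$, even when $h=1$. Write $\varphi=(1+\sqrt5)/2$.

\begin{thm}
\label{t:lower}
For all $N\ge3$ and $n\ge0$ there are a triangulation of $S^3$ with $N$ tetrahedra, a tetrahedron $\sigma$, and a connected locally helical surface $H$ with the following properties. The total absolute twisting of $H$ outside $\sigma$ is at most $n$, there is exactly one twisted helicoid in $\sigma$, and
\[|t(H\cap\sigma)|\ge\max\left\{\tfrac14\,\varphi^N,\ \tfrac1{30}\,n\,\varphi^{N/2}\right\}.\]
The same holds in every closed, connected, oriented 3-manifold $M$ for all large $N$, with the right side multiplied by a positive constant depending only on $M$.
\end{thm}

Since $h\le N$, the two theorems together give the order of growth of the optimal constant in Theorem \ref{t:BDS}.

\begin{cor}
\label{c:order}
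Let $T(N,n)$ be the largest value of $|t(H\cap\Delta)|$ under the hypotheses of Theorem \ref{t:BDS}, over all triangulations with $N\ge3$ tetrahedra. Then
\[\tfrac1{60}\left(\varphi^N+n\,\varphi^{N/2}\right)\le T(N,n)\le N^2\,2^N+2Nn\,2^{N/2}.\]
In particular $T(N,n)=(n+1)\,2^{\Theta(N)}$, uniformly in $n$.
\end{cor}

This leaves open the exact base of the exponential, which for $T(N,0)$ lies between $\varphi$ and $2$. We have not been able either to prove that $T(N,0)=\varphi^{N+o(N)}$ or to find examples that grow faster.

We turn to surfaces that are not simple. Parallel copies of a surface with nonzero net twisting already have arbitrarily large net twisting. Requiring the surface to be connected does not help.

\begin{thm}
\label{t:counter}
A triangulation of $S^2\times S^1$ with six tetrahedra contains connected locally helical surfaces whose net twisting is arbitrarily large in absolute value. Each of them has just three twisted helicoids, two of which are parallel.
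\end{thm}

There is nevertheless a bound that requires no hypothesis on the pieces. Call a properly embedded surface $H$ {\it normal on faces} if it is in general position and meets every 2-simplex in normal arcs. Its pieces in the tetrahedra need not be disks. In a tetrahedron $\sigma$, the loops of $H\cap\bdy\sigma$ of length at least four together meet the edges of the three opposite pairs in $y_\sigma(H)$, $x_\sigma(H)$ and $x_\sigma(H)+y_\sigma(H)$ points each, where $0\le y_\sigma(H)\le x_\sigma(H)$. The {\it weighted twisting} $\tau(H\cap\Delta)$ is the sum over $\sigma\in\Delta$ of $\pm x_\sigma(H)y_\sigma(H)$, with signs given by handedness (see Definition \ref{d:tau}). For $k$ parallel helicoids with twisting $t\ne0$ we have $y_\sigma(H)=k$ and $x_\sigma(H)=k|t|$, and the contribution to $\tau$ is $k^2t$. Thus Theorem \ref{t:main} is a special case of the following.

\begin{thm}
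\label{t:general}
Let $M$ be a compact, oriented 3-manifold triangulated with $N$ tetrahedra, and let $\Delta$ be a set of tetrahedra. Let $H$ be normal on faces, and let $\ell$ be the number of normal arcs in $\bdy H$. Suppose that
\[\sum_{\sigma\in\Delta}y_\sigma(H)=s\qquad\text{and}\qquad\sum_{\sigma\notin\Delta,\ y_\sigma(H)>0}x_\sigma(H)\le n.\]
Then
\[|\tau(H\cap\Delta)|\le s^2\,2^N+s\,(2n+\ell)\,2^{N/2}.\]
If $M$ is closed and $\Delta$ contains every tetrahedron, then $|\tau(H)|\le s^2\,2^r$, where $r$ is the number of tetrahedra whose boundary meets $H$ in a loop of length at least four.
\end{thm}

The last assertion gives a bound in which the size of $M$ does not appear at all.

\begin{cor}
Let $H$ be a locally helical surface in a closed, oriented, triangulated 3-manifold. Suppose that $H$ is simple in every tetrahedron, has $h$ twisted helicoids, and has pieces other than triangles in $r$ tetrahedra. Then $|t(H)|\le h^2\,2^r$. Hence, if the total absolute twisting outside $\Delta$ is at most $n$, then $|t(H\cap\Delta)|\le n+h^2\,2^r$.
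\end{cor}

Several ingredients come from earlier work. The cancellation in Lemma \ref{l:skew} is a form of the symplectic relations of Neumann and Zagier \cite{NZ}. It is the linear counterpart of the signed count of intersections in \cite{BDS}, which in turn follows Hatcher \cite{Hatcher} and Jaco and Sedgwick \cite{JS}; see also Tillmann \cite{Tillmann}. Surfaces made of disks with arbitrary normal boundary were studied by Garoufalidis, Hodgson, Hoffman and Rubinstein \cite{GHHR}, where the unsigned products $xy$ count double arcs. The use of determinants to bound normal surfaces goes back to Hass, Lagarias and Pippenger \cite{HLP}, and was sharpened by Burton and Ozlen \cite{BO}. Our examples are built from the Fibonacci layered solid tori with which Burton, Paix\~ao and Spreer \cite{BPS} produced large normal coordinates.

In Section \ref{s:weights} we express twisting in terms of {\it edge weights}. In Section \ref{s:skew} we show that edge weights are constrained by a {\it skew pairing}, and we estimate the determinants that arise. Section \ref{s:layered} constructs two families of surfaces in {\it layered} triangulations. The theorems are proved in Section \ref{s:proofs}.

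\section{The {\it weighted twisting} of normal curves on a tetrahedron.}
\label{s:weights}

As in \cite{BDS}, a triangulation is a collection of tetrahedra with face pairings, and need not be a simplicial complex. The edges, faces and boundary of a tetrahedron are always those of the abstract simplex. Let $\EE$ be the set of edges of $M$. A vector $u\in\RR^\EE$ then assigns a number to each of the six edges of each tetrahedron. The {\it weight vector} of a surface $H$ is given by $w(e)=|H\cap e|$.

We use the standard description of normal loops on the boundary of a tetrahedron (see \cite[Section 2]{BDS} and \cite[Section 10]{GHHR}). A loop of length three links a vertex. Any other loop is called {\it long}. It meets opposite edges equally often, and the numbers for the three pairs of opposite edges are $p$, $q$ and $p+q$, where $0\le p\le q$ and $\gcd(p,q)=1$. Disjoint long loops are normally parallel. Quadrilaterals have $(p,q)=(0,1)$, and a helicoid with twisting $t\ne0$ has $(p,q)=(1,|t|)$.

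Each face of an oriented tetrahedron contains one edge from each opposite pair. The oriented boundary of the face therefore puts the three pairs in a cyclic order. All four faces give the same order, since they are permuted transitively by rotations that preserve each pair.

\begin{dfn}
\label{d:ordering}
An {\it ordering} of a tetrahedron $\sigma$ is a labeling of its pairs of opposite edges by $A$, $B$, $C$. Its {\it sign} $\eps_\sigma$ is $1$ if $(A,B,C)$ is the cyclic order above, and $-1$ otherwise. Write $A(u)$ for the sum of $u$ over the two edges labeled $A$, and likewise $B(u)$ and $C(u)$. Define linear forms on $\RR^\EE$ by
\[x_\sigma=\tfrac12(A-C),\qquad y_\sigma=\tfrac12(A-B).\]
The ordering is {\it adapted} to a surface with weight vector $w$ if $A(w)\ge B(w)\ge C(w)$.
\end{dfn}

\begin{lem}
\label{l:xy}
Let $H$ be normal on faces with weight vector $w$, and give $\sigma$ an adapted ordering. If $H\cap\bdy\sigma$ has $k$ long loops, with numbers $(p,q)$, then $x_\sigma(w)=kq$ and $y_\sigma(w)=kp$. In particular:
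\begin{enumerate}
\item If $y_\sigma(w)=0$, then all the loops have length three or four.
\item If $y_\sigma(w)>0$ and $x_\sigma(w)/y_\sigma(w)$ is an integer $t$, then the long loops bound $y_\sigma(w)$ parallel helicoids with twisting $\pm t$.
\end{enumerate}
\end{lem}

\begin{proof}
A loop of length three adds $1$ to each of the three sums. The long loops add $2k(p+q)$, $2kq$ and $2kp$, in decreasing order. This gives the formulas. The two consequences follow from $\gcd(p,q)=1$.
\end{proof}

So $x_\sigma(w)$ and $y_\sigma(w)$ are the integers $x_\sigma(H)$ and $y_\sigma(H)$ of the introduction. For a twisted helicoid, the pair $C$ of an adapted ordering is an axis. The handedness about this axis is determined by the position of the heaviest pair $A$ relative to $C$ in the cyclic order, and so by $\eps_\sigma$. We take the sign of the twisting to be $\eps_\sigma$; the opposite convention would change none of our statements. An octagon has two adapted orderings, one for each axis.

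\begin{dfn}
\label{d:tau}
Give each tetrahedron an ordering adapted to $H$. The {\it weighted twisting} of $H$ in $\Delta$ is
\[\tau(H\cap\Delta)=\sum_{\sigma\in\Delta}\eps_\sigma\,x_\sigma(w)\,y_\sigma(w).\]
We write $\tau(H)$ when $\Delta$ contains every tetrahedron.
\end{dfn}

Note that $\tau(H\cap\Delta)=t(H\cap\Delta)$ when $H$ is locally helical and simple in $\Delta$. To construct surfaces we will only have to write down weights.

\begin{lem}
\label{l:realize}
Let $w\in\RR^\EE$ have non-negative even integer entries that satisfy the triangle inequalities on every face. Then $w$ is the weight vector of a surface that is normal on faces and meets each tetrahedron in disks.
\end{lem}

\begin{proof}
Mark $w(e)$ points on each edge $e$. In a face with weights $w_1,w_2,w_3$, join the marked points by disjoint normal arcs, using $(w_1+w_2-w_3)/2$ arcs between the first two sides, and so on. The arcs form disjoint loops on the boundary of each tetrahedron, and these bound disjoint disks.
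\end{proof}

\section{The {\it skew pairing} of edge weights.}
\label{s:skew}

We first extend Definition \ref{d:ordering} to the faces $f$ of $\bdy M$. An ordering of $f$ labels its three sides $A$, $B$, $C$, and now $A(u)$ is the value of $u$ on one side. The forms $x_f$ and $y_f$, and the notion of an adapted ordering, are defined as before. We reverse the sign convention: $\eps_f=-1$ if $(A,B,C)$ is the cyclic order given by the orientation of $\bdy M$, and $\eps_f=1$ otherwise. By a {\it cell} we will mean a tetrahedron or a face of $\bdy M$.

\begin{lem}
\label{l:skew}
Choose any ordering of each cell. Then for all $u,v\in\RR^\EE$,
\[\sum_{\text{cells }\rho}\eps_\rho\big(y_\rho(u)\,x_\rho(v)-x_\rho(u)\,y_\rho(v)\big)=0.\]
\end{lem}

\begin{proof}
For linear forms $\alpha$ and $\beta$, let $(\alpha\wedge\beta)(u,v)=\alpha(u)\beta(v)-\beta(u)\alpha(v)$. In any cell $\rho$,
\[A\wedge B+B\wedge C+C\wedge A=(A-B)\wedge(A-C)=4\,y_\rho\wedge x_\rho.\]
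For an oriented triangle $f$ with sides $e_1,e_2,e_3$ in cyclic order, regard each side as the form $u\mapsto u(e_i)$, and put
\[\omega_f=e_1\wedge e_2+e_2\wedge e_3+e_3\wedge e_1.\]
Two edges of a tetrahedron $\sigma$ from different pairs lie in exactly one common face. Hence
\[\sum_{f\subset\bdy\sigma}\omega_f=\eps_\sigma(A\wedge B+B\wedge C+C\wedge A)=4\eps_\sigma\,y_\sigma\wedge x_\sigma.\]
Now sum over $\sigma$. Each interior face occurs twice, with opposite orientations, and reversing the orientation of $f$ changes the sign of $\omega_f$. Only the faces of $\bdy M$ remain, and for these $\omega_f=-4\eps_f\,y_f\wedge x_f$.
\end{proof}

Applying this to two weight vectors extends the invariance of net twisting in \cite[Lemma 5.2]{BDS}.

\begin{cor}
Let $M$ be closed, and let $H$ and $G$ be normal on faces. Suppose each tetrahedron $\sigma$ is given an ordering adapted to both, and that $y_\sigma(H)=y_\sigma(G)$. Then $\tau(H)=\tau(G)$. \qed
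\end{cor}

For a quantitative statement we need to solve linear systems in the forms $x_\rho$ and $y_\rho$. Call a form $u\mapsto u(e)-u(e')$ a {\it difference}, where $e=e'$ is allowed. For a tetrahedron $\sigma$, each of $2x_\sigma$ and $2y_\sigma$ is a sum of two differences. For a boundary face $f$, each of $2x_f$ and $2y_f$ is a single difference. The next lemma is Cramer's rule, combined with the total unimodularity of the incidence matrix of a directed graph.

\begin{lem}
\label{l:Cramer}
Let $V$ be a $k$-dimensional space of linear forms on $\RR^\EE$. There is a function $D$ on $k$-tuples in $V$, which is nonzero exactly on bases and has the following properties.
\begin{enumerate}
\item If each $2L_i$ is a sum of $m_i$ differences, then $D(L_1,\dots,L_k)$ is an integer of absolute value at most $m_1\cdots m_k$.
\item Let $\gamma$ be a basis, and let $\gamma[L\to g]$ be the result of replacing its member $L$ by $g\in V$. Then
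\[g=\sum_{L\in\gamma}\frac{D(\gamma[L\to g])}{D(\gamma)}\,L.\]
\end{enumerate}
\end{lem}

\begin{proof}
Choose $k$ edges such that a form in $V$ is determined by its coefficients at those edges. Let $D(L_1,\dots,L_k)$ be the determinant of the $k\times k$ matrix whose rows are these coefficients of $2L_1,\dots,2L_k$. Then (2) is Cramer's rule.

For (1), expand multilinearly into $m_1\cdots m_k$ determinants. In each of them, every row has at most one entry $1$, at most one entry $-1$, and no other nonzero entries. Such a determinant is $0$ or $\pm1$. Indeed, if some row has exactly one nonzero entry, we expand along it and use induction. Otherwise every row sums to zero and the determinant vanishes.
\end{proof}

\section{Helicoids in {\it layered} solid tori.}
\label{s:layered}

Let $F_0=0$, $F_1=1$, $F_2=1,\dots$ be the Fibonacci numbers. We will use d'Ocagne's identity
\begin{equation}
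\label{e:Ocagne}
F_mF_{k+1}-F_{m+1}F_k=(-1)^kF_{m-k}\qquad(m\ge k).
\end{equation}

We recall a family of layered solid tori \cite{JR,BPS}. Take a tetrahedron $\sigma_1$ with vertices $0,1,2,3$, and glue the face $012$ to the face $123$, preserving the order of the vertices. The result is a one-vertex solid torus $V_1$ with edges
\[E_1=\{01,12,23\},\qquad E_2=\{02,13\},\qquad E_3=\{03\},\]
all of which lie in its boundary. For $i\ge2$, form $V_i$ by gluing two faces of a new tetrahedron $\sigma_i$ to the two triangles of $\bdy V_{i-1}$, with their common edge on $E_{i-1}$. Call the new edge $E_{i+2}$. The boundary of $V_i$ consists of two triangles, with edges $E_i$, $E_{i+1}$ and $E_{i+2}$. If we set $E_0=E_1$, then for every $i\ge1$ the pairs of opposite edges of $\sigma_i$ are
\begin{equation}
\label{e:pairs}
\{E_i,E_i\},\qquad\{E_{i+1},E_{i+1}\},\qquad\{E_{i-1},E_{i+2}\}.
\end{equation}
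With suitable orientations, $[E_{i+2}]=[E_i]+[E_{i+1}]$ in $H_1(\bdy V_i)$, and $E_i$ represents $F_{i+1}$ times a generator of the first homology of the solid torus.

\begin{dfn}
For $1\le k\le m$, let $V_k'$ be a copy of $V_k$, with tetrahedra $\sigma_i'$ and edges $E_i'$. Let $M_{k,m}$ be obtained by gluing $\bdy V_k'$ to $\bdy V_m$ by a simplicial homeomorphism that takes $E'_{k+i}$ to $E_{m+i}$ for $i=0,1,2$.
\end{dfn}

This is a closed orientable manifold with $k+m$ tetrahedra. In the basis $[E_m],[E_{m+1}]$ of the homology of the common torus, the two meridians are $(F_{m+2},-F_{m+1})$ and $(F_{k+2},-F_{k+1})$. By \eqref{e:Ocagne} their intersection number is $\pm F_{m-k}$. So $M_{k,m}$ is $S^3$ when $m-k\in\{1,2\}$, and $S^2\times S^1$ when $m=k$.

\begin{lem}
\label{l:defect}
Let $\delta_1,\dots,\delta_{m+1}$ and $\delta'_1,\dots,\delta'_{k+1}$ be non-negative integers with $(\delta'_k,\delta'_{k+1})=(\delta_m,\delta_{m+1})$. Put $\delta_0=\delta_0'=0$ and
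\[d_i=\delta_{i+1}-\delta_i-\delta_{i-1},\qquad d'_i=\delta'_{i+1}-\delta'_i-\delta'_{i-1}.\]
Suppose $d_i\ge-2\delta_i$ for $1\le i\le m$, and $d_i'\ge-2\delta_i'$ for $1\le i\le k$. Then there is a surface $H\subset M_{k,m}$, normal on faces and meeting each tetrahedron in disks, such that
\[y_{\sigma_i}(H)=|d_i|,\qquad x_{\sigma_i}(H)=2\delta_i+\max\{d_i,0\},\]
and likewise for the tetrahedra $\sigma_i'$. All of its weights are even.
\end{lem}

\begin{proof}
Choose an even number $w(E_m)=w(E'_k)$, and define the other weights by
\[w(E_{i+1})-w(E_i)=2\delta_i,\qquad w(E'_{i+1})-w(E'_i)=2\delta'_i.\]
The two definitions agree on the common torus. If $w(E_m)$ is large, then all weights are positive and the triangle inequalities hold, so Lemma \ref{l:realize} provides $H$. After subtracting $2w(E_i)$, the sums of $w$ over the three pairs in \eqref{e:pairs} are
\[0,\qquad4\delta_i,\qquad2\delta_{i+1}+2\delta_i-2\delta_{i-1}=4\delta_i+2d_i.\]
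The first of these is smallest. The formulas now follow from Definition \ref{d:ordering}.
\end{proof}

The first family of surfaces has one helicoid with many twists and no other twisting.

\begin{lem}
\label{l:G}
If $m-k\in\{1,2\}$, then $M_{k,m}$ contains a locally helical surface $G$ with exactly one twisted helicoid. It lies in $\sigma_m$, and its twisting has absolute value at least $2F_kF_m$.
\end{lem}

\begin{proof}
Apply Lemma \ref{l:defect} with
\[\delta_i=F_kF_i\ \ (1\le i\le m),\qquad\delta_{m+1}=F_mF_{k+1},\qquad\delta'_i=F_mF_i\ \ (1\le i\le k+1).\]
All of the $d_i$ and $d_i'$ vanish except $d_m=F_mF_{k+1}-F_kF_{m+1}$, which is $\pm1$ by \eqref{e:Ocagne}. So $y_{\sigma_m}(G)=1$ and $x_{\sigma_m}(G)\ge2F_kF_m$, and Lemma \ref{l:xy} applies.
\end{proof}

In the second family, many parallel helicoids drive the twisting of a single one.

\begin{lem}
\label{l:H}
Suppose $m\ge2$ and $c=m-k\in\{0,1,2\}$. For an integer $j\ge0$, put $b=jF_m+F_{m-1}$. Then $M_{k,m}$ contains a locally helical surface $H_j$ whose twisted helicoids are exactly the following:
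\begin{enumerate}
\item one helicoid in $\sigma_m$, with $|t|=2bF_m$ if $m$ is odd and $|t|=2bF_m+1$ if $m$ is even;
\item $F_m$ parallel helicoids in $\sigma_1$, each with $|t|=2j+1$;
\item if $c>0$, a further $b$ parallel helicoids in $\sigma_1'$, each with $|t|=F_{c+3}\le5$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma \ref{l:defect} with
\begin{gather*}
\delta_i=F_m(jF_i+F_{i-1})\ \ (1\le i\le m),\qquad\delta_{m+1}=bF_{m+1},\\
\delta_i'=bF_{i+c}\ \ (1\le i\le k+1).
\end{gather*}
Both sequences end with $bF_m,bF_{m+1}$. We have $d_i=0$ for $1<i<m$ and $d_i'=0$ for $i>1$, while
\[d_m=F_{m-1}F_{m+1}-F_m^2=(-1)^m,\qquad d_1=F_m,\qquad d_1'=bF_c.\]
Hence in $\sigma_m$ we get $y=1$, with $x$ as in (1). In $\sigma_1$ we get $y=F_m$ and $x=(2j+1)F_m$. In $\sigma_1'$ we get $y=0$ if $c=0$, and otherwise $y=b$ and $x=b(2F_{c+1}+F_c)=bF_{c+3}$. Now apply Lemma \ref{l:xy}.
\end{proof}

\section{Main Proofs}
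\label{s:proofs}

We begin with the upper bound. The weighted twisting will be the value at $w$ of a linear form $\Phi$. Lemma \ref{l:skew} places $\Phi$ in the span of forms that are small at $w$, and Lemma \ref{l:Cramer} controls the coefficients. The factor $2^{N/2}$ comes from a dichotomy: either some basis has a large determinant, or the equations have a small solution to which $w$ can be compared.

\begin{proof}[Proof of Theorem \ref{t:general}]
Let $w$ be the weight vector of $H$, and give every cell an adapted ordering. Let $I$ consist of the tetrahedra of $\Delta$ together with all tetrahedra for which $y_\sigma(w)=0$. Let $O$ consist of the other tetrahedra. Define
\[\Phi=\sum_{\sigma\in I}\eps_\sigma\,y_\sigma(w)\,x_\sigma.\]
Then $\Phi(w)=\tau(H\cap\Delta)$. As the $y_\sigma(w)$ for $\sigma\in I$ are non-negative integers with sum $s$, the form $2\Phi$ is a sum of $2s$ differences.

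Consider the following list of linear forms:
\begin{itemize}
\item[] {\it first kind:} $y_\sigma$ for $\sigma\in I$;
\item[] {\it second kind:} $x_f$ and $y_f$ for faces $f$ of $\bdy M$;
\item[] {\it third kind:} $x_\sigma$ and $y_\sigma$ for $\sigma\in O$.
\end{itemize}
All of them are non-negative at $w$. The values at $w$ of the forms of the first kind sum to $s$. Those of the third kind sum to at most $2n$, because $y_\sigma(w)\le x_\sigma(w)$. Those of the second kind sum to at most $\ell/2$. Indeed, in a boundary face the triangle inequality gives
\[x_f(w)+y_f(w)=\tfrac12\big(2A(w)-B(w)-C(w)\big)\le\tfrac12A(w),\]
and $A(w)$ is at most the number of arcs of $H$ in $f$.

Let $V$ be the span of the list. If every form on the list vanishes at $v$, then Lemma \ref{l:skew}, applied to $v$ and $w$, says that $\Phi(v)=0$. Therefore $\Phi\in V$. Let $D$ be the function on $V$ given by Lemma \ref{l:Cramer}.

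Choose a basis $\beta$ of $V$ from the list as follows. Start with a maximal independent set $\beta_0$ of forms of the first kind. Add as many forms of the second kind as possible, and complete with forms of the third kind. We claim that at most $N$ members of $\beta$ are of the first or third kind. Let $W\subset\RR^\EE$ be the common kernel of the forms of the first two kinds. The number of members of the third kind is the dimension of the image of $W$ under the map
\[(x_\sigma,y_\sigma)_{\sigma\in O}:\RR^\EE\to\RR^{2|O|}.\]
By Lemma \ref{l:skew}, the nondegenerate alternating form $\sum_{\sigma\in O}\eps_\sigma\,y_\sigma\wedge x_\sigma$ on $\RR^{2|O|}$ vanishes on this image. So the image has dimension at most $|O|$. Since $|\beta_0|\le|I|$, the claim follows.

Call a basis $\gamma$ of $V$ {\it near} if it is $\beta$, or is obtained from $\beta$ by replacing one member of $\beta_0$ with a form on the list. A near basis also has at most $N$ members of the first or third kind, and $D(\gamma)$ is a nonzero integer. By Lemma \ref{l:Cramer}, in the expansion of $\Phi$ in a near basis $\gamma$, the coefficient of $L\in\gamma$ has absolute value at most
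\begin{equation}
\label{e:coeff}
\begin{cases}
s\,2^N/|D(\gamma)|&\text{if $L$ is of the first or third kind,}\\
2s\,2^N/|D(\gamma)|&\text{if $L$ is of the second kind.}
\end{cases}
\end{equation}

There are now two cases. Suppose first that some near basis $\gamma$ has $|D(\gamma)|\ge2^{N/2}$. Evaluating the expansion of $\Phi$ at $w$ gives
\[|\Phi(w)|\le s\,2^{N/2}(s+2n+\ell),\]
which implies the required inequality.

In the second case, $|D(\gamma)|<2^{N/2}$ for every near basis. Choose $u\in\RR^\EE$ with $L(u)=L(w)$ for $L\in\beta_0$, and $L(u)=0$ for the other members of $\beta$. Since $\beta_0$ spans the forms of the first kind, $y_\sigma(u)=y_\sigma(w)$ for all $\sigma\in I$. By \eqref{e:coeff} with $\gamma=\beta$,
\[|\Phi(u)|\le s^2\,2^N.\]
If $g$ is on the list and $L\in\beta_0$, then $\beta[L\to g]$ is either dependent or a near basis. So the coefficient of $L$ in $g$ has absolute value at most $2^{N/2}$, and therefore
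\[|g(u)|\le s\,2^{N/2}.\]
Now apply Lemma \ref{l:skew} to $u$ and $w$. The tetrahedra of $I$ contribute $\Phi(w)-\Phi(u)$. Summing over the other cells $\rho$, we obtain
\[|\Phi(w)-\Phi(u)|\le s\,2^{N/2}\sum_\rho\big(x_\rho(w)+y_\rho(w)\big)\le s\,2^{N/2}(2n+\ell/2).\]
Together with the bound on $\Phi(u)$, this again gives the required inequality.

Finally, suppose that $M$ is closed and $\Delta$ contains every tetrahedron. Let $R$ be the set of $r$ tetrahedra with long loops. For $\sigma\notin R$ we have $x_\sigma(w)=y_\sigma(w)=0$, so these tetrahedra contribute nothing when Lemma \ref{l:skew} is applied to $v$ and $w$. Thus $\Phi(v)=0$ whenever $y_\sigma(v)=0$ for all $\sigma\in R$, and $\Phi$ lies in the span of these $r$ forms. Choose a basis of that span from among them. By Lemma \ref{l:Cramer} the coefficients of $\Phi$ have absolute value at most $2s\cdot2^{r-1}$. Evaluating at $w$ gives $|\tau(H)|\le s^2\,2^r$.
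\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Lemma \ref{l:xy}, the first sum in Theorem \ref{t:general} is $h$, and the second is the total absolute twisting outside $\Delta$. Also $\ell=0$ and $\tau(H\cap\Delta)=t(H\cap\Delta)$.
\end{proof}

Note that Lemma \ref{l:Cramer}(1) is sharp for forms coming from triangulations. In $V_k$, the form $2u(E_{i+1})-2u(E_i)$ is $2y_{\sigma_i}$ for a suitable ordering, and these $k$ forms have a minor equal to $2^k$. Lowering the base $2$ would therefore take more than a better uniform bound on the determinants.

We now prove the two theorems that depend on the examples.

\begin{proof}[Proof of Theorem \ref{t:lower}]
Let $m=\lfloor N/2\rfloor+1$ and $k=N-m$. Then $m-k\in\{1,2\}$, so $M_{k,m}$ is a triangulation of $S^3$ with $N$ tetrahedra, and $F_m\le F_{k+2}\le3F_k$. Put $\sigma=\sigma_m$. We first find a surface with total absolute twisting at most $n$ outside $\sigma$, and with one twisted helicoid in $\sigma$ satisfying
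\begin{equation}
\label{e:lower}
|t|\ge\max\{2F_kF_m,\ nF_m/14\}.
\end{equation}

If $n\le28F_k$, the surface $G$ of Lemma \ref{l:G} will do. Otherwise $n>7F_m$, and the second term in \eqref{e:lower} is the larger. Define $j\ge0$ by $j+1=\lfloor n/(7F_m)\rfloor$, so that $j+1\ge n/(14F_m)$, and take the surface $H_j$ of Lemma \ref{l:H}. As $b\le(j+1)F_m$, its total absolute twisting outside $\sigma$ is at most
\[(2j+1)F_m+5b\le7(j+1)F_m\le n.\]
As $2F_{m-1}\ge F_m$, its helicoid in $\sigma$ has
\[|t|\ge2bF_m\ge(2j+1)F_m^2\ge nF_m/14.\]
This proves \eqref{e:lower}. Since $F_i\ge\varphi^{i-2}$ for $i\ge1$, and $m\ge(N+1)/2$, we have
\[2F_kF_m\ge2\varphi^{N-4}\ge\tfrac14\varphi^N,\qquad\tfrac1{14}F_m\ge\tfrac1{14}\varphi^{(N-3)/2}\ge\tfrac1{30}\varphi^{N/2}.\]
Passing to the component that contains the helicoid in $\sigma$ completes the proof for $S^3$.

For a general $M$, fix a simplicial triangulation of $M$, say with $\nu$ tetrahedra. Let $P$ be the result of deleting the interior of one of them. Take $N\ge5$ above. Then $m\ge3$, so the surface $G$ or $H_j$ has only triangles and quadrilaterals in $\sigma_2$. Replace $\sigma_2$ by $P$, matching orientations. This forms a connected sum, and so gives a triangulation of $M$ with $N+\nu-2$ tetrahedra.

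It remains to extend the weights over $P$. Let $\pi$ map the vertices of $P$ to the four vertices of the abstract simplex $\sigma_2$, by the given identification on $\bdy P$ and arbitrarily elsewhere. Give an edge $ab$ of $P$ the weight of the edge $\pi(a)\pi(b)$ of $\sigma_2$, or weight zero if $\pi(a)=\pi(b)$. These weights are even, satisfy the triangle inequalities, and agree with the old ones on $\bdy P$. Consider a tetrahedron $abcd$ of $P$. If $\pi$ is injective on its vertices, it has the same weights as $\sigma_2$. If, say, $\pi(a)=\pi(b)$, then two of its pair sums equal $w(ac)+w(ad)$, and the third is $w(cd)\le w(ac)+w(ad)$. In both cases the two largest sums agree, so $y=0$. By Lemmas \ref{l:realize} and \ref{l:xy} we obtain a locally helical surface with the same twisted helicoids as before. Passing to a component proves the theorem for $M$, with constant $\varphi^{2-\nu}$.
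\end{proof}

\begin{proof}[Proof of Theorem \ref{t:counter}]
Consider the surfaces $H_j$ in $M_{3,3}=S^2\times S^1$. Here $b=2j+1$. By Lemma \ref{l:H}, the twisted helicoids of $H_j$ are a single one in $\sigma_3$ with $|t|=4(2j+1)$, and two parallel ones in $\sigma_1$ with $|t|=2j+1$.

Let $K_j$ be the component of $H_j$ that contains the helicoid in $\sigma_3$. Suppose $K_j$ contains at most one of the other two. Then it is simple in every tetrahedron, and Theorem \ref{t:main} gives
\[3(2j+1)\le|t(K_j)|\le2^2\cdot2^6.\]
This is false for $j\ge43$. For such $j$, the connected surface $K_j$ contains all three twisted helicoids, and
\[|t(K_j)|\ge4(2j+1)-2(2j+1)=4j+2.\qedhere\]
\end{proof}

The same surfaces show that the weighting in $\tau$ is the right one. Theorem \ref{t:general} bounds $\tau(K_j)$ independently of $j$, so for large $j$ the helicoids in $\sigma_1$ and $\sigma_3$ have opposite handedness. If the parallel pair is counted $\lambda$ times, the resulting sum is $\pm(4-\lambda)(2j+1)$, and this is bounded only for $\lambda=4$.

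\end{document}
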